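# Self-Organized Networks at Arbitrary Link Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garlaschelli, Capocci and Caldarelli coupled Bak–Sneppen dynamics to the fitness model of network formation. They proposed a stationary fitness density, with a threshold $\tau$, for an arbitrary connection probability $f$. We show that this formula is false in general, and prove a stronger form of it for a wide class of nondecreasing $f$, with no sparsity assumption. If $f$ grows at most like a power of its arguments, the $N$ stationary fitness values can be coupled to independent samples from the proposed density so that they differ on an expected fraction $O((N\tau)^{-1/12})$ of the vertices. The bound is uniform in $f$. It covers the self-organized configuration model $f=zxy/(1+zxy)$ for all $z=o(N\ln N)$. For every $f$ in this class that does not depend on $N$, we also find the limit law of the minimum fitness. It is uniform, as predicted, exactly when $f$ tends to zero at the origin, and is otherwise given by an explicit series.

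## 1 Introduction

In an adaptive network the links determine which vertices change state, and the states determine which links are formed. A basic example is the model of Garlaschelli, Capocci and Caldarelli [1,2], reviewed by Caldarelli and Garlaschelli [3]. The central result of those papers is a formula for the stationary fitness density, stated for any connection probability and obtained from a master equation.

The derivation assumes that the minimum fitness stays below a sharp threshold and is uncorrelated with the other values. Here we give conditions under which the formula can be proved, describe the joint law of all the fitness values, and show how the formula fails outside those conditions.

Section 2 recalls earlier work. Section 3 defines the model and states the results, which are proved in Section 4. Section 5 treats particular choices of the connection probability, including two counterexamples.

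## 2 Extremal dynamics on static and adaptive networks

In the Bak–Sneppen model [4], the least fit vertex of a fixed graph and its neighbours repeatedly receive new uniform fitness values. Hénard [5], completing a programme of Meester and Znamenski [6], recently showed that on large lattice tori the stationary values become independent and uniform above a threshold.

The random neighbour version was solved in [7,8], and rigorous results for it and for related rank-driven processes appear in [9,10]. There the choice of neighbours does not depend on the numerical values of the fitness. The number of values below a given level is therefore a Markov chain.

This reduction is lost when links are drawn from the fitness model [11], and we know of no published proof of the formula of [1–3] for a fitness-dependent $f$. Networks with diverging degrees, which include those simulated to test the formula, pose a further difficulty. For $f=zxy/(1+zxy)$ with fixed $z$, the predicted threshold tends to zero and the lifetimes of different vertices differ by powers of $N$. There is then no single time scale on which to take a limit, so we work directly with the stationary state at finite $N$.

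We use the standard fact that stationary observables have zero mean drift. We also borrow the counting of values below a level from [8], and the idea of leaving uninspected values uniformly distributed from [6].

## 3 The self-organized network model

### 3.1 Definition

There are $N\ge2$ vertices with fitness $x_i\in[0,1]$, and a symmetric function $f:[0,1]^2\to[0,1]$ that may depend on $N$. Initially the $x_i$ are independent and uniform, and each pair is linked independently with probability $f(x_i,x_j)$. At each step the vertex with minimum fitness $m$ and all its neighbours receive new independent uniform values. All pairs involving these vertices are then redrawn.

A step inspects only pairs that contain the minimum, and all of these are redrawn. Hence, given the history of the fitness values, the links remain independent with probabilities $f(x_i,x_j)$ (see also [1,2]). The fitness values thus form a Markov chain. The minimum always mutates, and any other vertex $i$ mutates when $\xi_i<f(x_i,m)$, where the $\xi_i$ are fresh independent uniform variables.

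Define
$$K_b(x)=\int_0^b f(x,y)\,dy,\qquad M(b)=\int_b^1\frac{dx}{K_b(x)}.$$
The solution proposed in [1–3] is
$$M(\tau)=N-1,\qquad \rho_*(x)=\begin{cases}1/(N\tau),&x<\tau,\\ 1/(NK_\tau(x)),&x>\tau.\end{cases}\tag{1}$$
It also predicts that the density $q$ of the minimum is uniform on $[0,\tau]$, and that the mean number $a=1+\langle k_{\min}\rangle$ of mutations per step is $1/\tau$.

Unless stated otherwise, $f$ is nondecreasing in each variable and (1) has a solution $\tau\in(0,1)$. Then $M$ decreases continuously and strictly to $0$ on $[\tau,1]$, and $bM(b)$ is nonincreasing. Also $K_\tau(y)>0$ and $f(y,y)>0$ for $y>\tau$.

Fix $y\in(\tau,1)$. With probability at least $(1-y)^{N^2}$, all values exceed $y$ after $N$ steps. The next step then renews every vertex with probability at least $f(y,y)^{N-1}$. By Doeblin's criterion the chain converges to a unique stationary law, which is exchangeable. The symbols $P$ and $E$ refer to this law.

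### 3.2 Results

Let $(x_i)$ be stationary, and let $(y_i)$ be independent with density $\rho_*$. We compare them in Ornstein's distance
$$d_N=\inf_{\text{couplings}}\frac1N\,E\,\#\{i:x_i\ne y_i\}.$$
Any $k$ stationary values are within total variation distance $kd_N$ of $k$ independent samples from $\rho_*$. By sharing link variables, the stationary network can also be made identical to a static fitness network outside the mismatched vertices. We collect all three predictions in the error
$$\mathcal E=d_N+\int_0^1\Big|q-\frac{\mathbf 1_{[0,\tau]}}{\tau}\Big|+|a\tau-1|.$$

Call $f$ **$\alpha$-regular** if $f(1,1)>0$ and
$$f(x,y)\le f(x,\lambda y)\le\lambda^\alpha f(x,y)\qquad(\lambda\ge1,\ \lambda y\le1).$$
Such an $f$ is positive and continuous on $(0,1]^2$, and $\tau$ exists because $M(b)\ge(1-b)/b$. Positive constants, $zxy/(1+zxy)$, $1-e^{-zxy}$ and $\min(1,z(x+y))$ are all $1$-regular, whatever the value of $z>0$.

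**Theorem 1.** *For every $N$ and every $\alpha$-regular $f$,*
$$\mathcal E\le C_\alpha\,(N\tau)^{-1/12},$$
*where $C_\alpha$ depends only on $\alpha$.*

The solution is therefore asymptotically exact whenever the predicted degree $1/\tau-1$ of the least fit vertex is $o(N)$. Regularity can be replaced by a condition on how the threshold moves when the population changes.

**Theorem 2.** *There are absolute constants $\varepsilon_0,C>0$ with the following property. Let $f$ be nondecreasing, $0<\varepsilon\le\varepsilon_0$ and $N\ge\varepsilon^{-4}\ln N$. Define $b_1<b_2<b_3$ by $M(b_k)=(1-k\varepsilon)N$, and put*
$$\Delta=\min(b_2-b_1,\,b_3-b_2),\qquad \Lambda=\ln\frac{K_{b_1}(1)}{K_{b_1}(b_1)}.$$
*If $N\Delta\ge\varepsilon^{-4}(1+b_1\Lambda)$, then $\mathcal E\le C\sqrt\varepsilon$.*

For a fixed regular $f$, no condition on $\tau$ is needed, but the law of the minimum may change.

**Theorem 3.** *Let $f$ be $\alpha$-regular and independent of $N$. Put $\theta=\lim_{y\downarrow0}f(y,y)$ and $\kappa=1-\theta$. Then $d_N\to0$, and $P(m>\lambda\tau)\to F_\theta(\lambda)$ for every $\lambda>0$. Here $F_0(\lambda)=(1-\lambda)_+$, while for $\theta>0$, with $0^0=1$,*
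$$F_\theta(\lambda)=\Big[\sum_{j\ge0}\kappa^j\,e^{\lambda\kappa^j/\theta}\prod_{i>j}(1-\kappa^i)\Big]^{-1}.\tag{2}$$

## 4 Analytical solution

We first show that the minimum rarely exceeds a level slightly above $\tau$. This limits how fast the higher values are removed, and so bounds their numbers from below. These lower bounds add up to almost $N$, which determines the state. Throughout, $C$ is an absolute constant that may change from line to line.

### 4.1 Stationary balance

Split each step into a *removal* of all mutating values, followed by *insertions* of new values one at a time. For a function $V$ of the state, set
$$\widehat E\,V=\frac1a\,E\sum_{\text{insertions in one step}}V(\text{state just before the insertion}).$$
Let $\partial_-V$ and $\partial_+V$ be the conditional mean changes of $V$ in a removal and in one insertion. For bounded $V$, stationarity gives
$$E\,\partial_-V+a\,\widehat E\,\partial_+V=0.\tag{3}$$

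Place a value $y$ at a typical insertion, chosen according to $\widehat E$. Let $\pi(y)$ be the probability that it is eventually removed as the minimum. Values are inserted at rate $a\,dy$, so
$$q(y)=a\pi(y),\qquad \int_0^1\pi=\frac1a.\tag{4}$$

**Lemma 4.** *The function $\pi$ is nonincreasing. If $x>y$, a value inserted at $x$ has probability at most $\pi(y)$ of being present at the start of some step with $m>y$.*

*Proof.* Run two copies with the same randomness, with tagged values $y$ and $x$. Since $f(y,m)\le f(x,m)$, the other vertices evolve identically until either they all exceed $y$ or the value $x$ is removed as a neighbour. If $x$ is present at a step with $m>y$, the first alternative has occurred first. At that moment $y$ is the minimum of its own copy. This proves the second claim. The first follows, because removal of $x$ as the minimum is such a step. ∎

### 4.2 An upper bound on the minimum

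**Proposition 5.** *Let $\tau<b<1$. Partition $(b,1]$, up to finitely many points, into $J$ intervals $I$ of positive length. Put $n_I=|I|/\inf_IK_b$. Then*
$$\Big(N-\sum_In_I\Big)\int_b^1\pi\le\frac32+bJ.\tag{5}$$
*If $J=1$ and $n=n_I\le N-1$, then also*
$$(N-n)\int_b^1\pi\le(1-b)\Big(2+3n\inf_{x>b}f(x,b)\Big).\tag{6}$$

*Proof.* Fix $I$ and write $n=n_I$, $h(y)=\inf_{x\in I}f(x,y)$ and $h_b=h(b)$. Then $K:=\int_0^bh=|I|/n$ satisfies $K\le bh_b$. Let $\nu$ be the number of values in $I$, and define
$$r=\frac\nu n,\qquad D=\sum_{i:\,x_i\le b}h(x_i),\qquad Z=r-D-1+h_b.$$
The reason for this choice is that an insertion adds $K$ to both $r$ and $D$ on average, while monotonicity makes the removal of neighbours deplete $r$ at least as fast, proportionally, as $D$.

We apply (3) to $V=Z_+^2$. The inequality $(s+t)_+^2\le s_+^2+2s_+t+t^2$ gives, for any bounded random variable $Z'$,
$$E(Z')_+^2\le(EZ')_+^2+\operatorname{Var}Z'.$$

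Up to a constant, $Z=\sum_i\omega(x_i)$, where $\omega=\mathbf 1_I/n-h\mathbf 1_{[0,b]}$. We have $\int\omega=0$ and
$$\sigma^2:=\int\omega^2\le K(1/n+h_b).$$
Hence $\partial_+V\le\sigma^2$. Given the state, vertices are removed independently. The conditional variance of $Z$ after a removal is therefore at most the conditional mean of $\sum_{\text{removed}}\omega(x_i)^2$. By stationarity this sum has expectation $a\sigma^2$.

Let $\bar Z$ be the conditional mean of $Z$ after the removal. Suppose that $m\le b$, and write $h=h(m)$. Each value in $I$ is removed with probability at least $h$. The minimum contributes $h$ to $D$, and every other value below $b$ is removed with probability at most $h$. Thus
$$\bar Z\le(1-h)r-(1-h)(D-h)-1+h_b\le(1-h)Z+hh_b.$$
By convexity, $\bar Z_+^2\le Z_+^2+h(m)h_b$. Since $E[h(m);m\le b]\le aK$ by (4), the balance (3) gives
$$E[Z_+^2-\bar Z_+^2;\,m>b]\le2a\sigma^2+aKh_b\le aK(2/n+3h_b).\tag{7}$$

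If $m>b$, then $D=0$ and each value in $I$ is removed with probability at least $h_b$. So $\bar Z\le(1-h_b)(r-1)$. Treating $r\le1$ and $r>1$ separately, we get $Z_+^2-\bar Z_+^2\ge2h_b(r-1)$. Multiplying (7) by $n/(2h_b)$ yields
$$E[\nu-n;\,m>b]\le a\big(b+\tfrac32|I|\big).$$
When $m>b$ the counts $\nu$ add up to $N$. Summing over $I$ and using (4) proves (5).

For (6), on the event $m>b$ we have $\nu=N$ and $Z\ge(N-n)/n\ge1/n$. Removal of the minimum gives $\bar Z\le Z-1/n$. Therefore $Z_+^2-\bar Z_+^2\ge Z/n\ge(N-n)/n^2$, and (7) implies (6). ∎

### 4.3 The stationary state above the threshold

**Proposition 6.** *Let $\varepsilon\le\varepsilon_0$, where $\varepsilon_0\le1/10$ is a sufficiently small absolute constant. Let $b\in(\tau,1)$ satisfy*
$$\pi(b)\le5\varepsilon^2,\qquad\int_b^1\pi\le5\varepsilon^2b.\tag{8}$$
*Suppose that disjoint intervals $I\subset(b,1]$, now with $n_I=|I|/\sup_IK_b$, satisfy*
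$$\sup_{x\in I}f(x,b)\le\varepsilon,\qquad n_I\ge\varepsilon^{-2},\qquad\sum_In_I\ge(1-8\varepsilon)N.\tag{9}$$
*Then $\mathcal E\le C\sqrt\varepsilon$.*

*Proof.* For each $I$ write $n=n_I$, $h(y)=\sup_{x\in I}f(x,y)$ and $K=\int_0^bh=|I|/n$.

**Step 1: marks.** Mark every value inserted in $I$. It loses its mark at the first step with $m>b$ or $\xi_i<h(m)$. In particular, it loses the mark no later than it is removed. A total renewal also renews the marks, so the marked chain converges to a unique stationary law.

Given the unmarked values and the interval of each marked vertex, the marked values are independent and uniform in their intervals. To see this, start from a total renewal and use induction. Whether $m\le b$, and the value of $m$ in that case, depend only on unmarked values. The loss of a mark then does not depend on the position within $I$. If $m>b$, all marks are lost. Insertions also preserve the property, and it passes to the stationary limit.

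Let $\nu$ now count the marked values in $I$, and put $r=\nu/n$. A marked value meets at most one step with $m>b$. By Lemma 4,
$$E[r;\,m>b]\le\frac{a|I|\pi(b)}n\le5\varepsilon^2aK.\tag{10}$$

**Step 2: a logarithmic balance.** For $s\in\{\varepsilon,1\}$ define
$$\varphi_s(r)=\int_0^r\frac{dt}{\max(t,s)}.$$
Note that $1/n\le\varepsilon s$. An insertion increases $r$ by $1/n$ with probability $Kn$, so
$$\partial_+\varphi_s\ge\frac K{(1+\varepsilon)\max(r,s)}.\tag{11}$$

A removal with $m\le b$ deletes each mark independently with probability $h(m)\le\varepsilon$. Realize this by letting marks die at unit rate for a time $-\ln(1-h(m))\le h(m)/(1-\varepsilon)$. During that time $\varphi_s$ decreases at mean rate at most
$$\frac r{\max(r-1/n,s)}\le\frac{\min(r/s,1)}{1-\varepsilon}.$$
The right side is largest at the initial value of $r$. The total decrease $X$ of $\varphi_s$ therefore satisfies, conditionally on the state,
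$$EX\le\frac{h(m)\min(r/s,1)}{(1-\varepsilon)^2}.\tag{12}$$
For $s=1$ the jumps are at most $1/n$. So $EX^2$ grows at rate at most $(2EX+1/n)/(1-\varepsilon)$, and at the end
$$EX^2\le C\varepsilon h(m).\tag{13}$$
A removal with $m>b$ decreases $\varphi_s$ by at most $r/\varepsilon$.

Define $\widetilde E\,V=E[h(m)V;\,m\le b]/(aK)$. By (4),
$$\widetilde E\,1=\frac1K\int_0^bh\pi\le1.$$
Applying (3) to $\varphi_s(r)$ and using (10)–(12), we obtain
$$\widehat E\,\frac1{\max(r,s)}\le\widetilde E\min(r/s,1)+C\varepsilon.\tag{14}$$

Let $\langle\cdot\rangle$ denote the average over the intervals with weights proportional to $n_I$, and put $R=\max(r,\varepsilon)$. Taking $s=\varepsilon$ in (14) gives $\widehat E(1/R)\le1+C\varepsilon$. There are never more than $N$ values, so (9) gives $\langle R\rangle\le1+C\varepsilon$ in every state. Hence
$$\big\langle\widehat E(R+1/R-2)\big\rangle\le C\varepsilon.$$
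Set $\delta=\delta_I=\widehat E[1-1/\max(r,1)]$. Since $(1-1/\max(r,1))^2\le R+1/R-2$, the Cauchy–Schwarz inequality gives
$$\langle\delta\rangle\le C\sqrt\varepsilon.\tag{15}$$
Taking $s=1$ in (14) now gives
$$\widetilde E\,1\ge1-\delta-C\varepsilon,\qquad\widetilde E(1-r)_+\le\delta+C\varepsilon.\tag{16}$$

**Step 3: the law of the minimum.** Choose an interval with $\delta\le C\sqrt\varepsilon$. Since $h$ is nondecreasing and $\pi$ is nonincreasing, Chebyshev's integral inequality gives
$$\frac1b\int_0^b\pi\ge\frac1K\int_0^bh\pi\ge1-C\sqrt\varepsilon.$$
Also $M(b)\ge\sum_In_I$ and $bM(b)\le\tau M(\tau)$, so $\tau<b\le\tau/(1-8\varepsilon)$. Together with (8) and $\pi\le1$, this yields
$$\int_0^1|\pi-\mathbf 1_{[0,\tau]}|\le C\sqrt\varepsilon\,\tau.$$
For small $\varepsilon_0$, equation (4) then bounds the last two terms of $\mathcal E$ by $C\sqrt\varepsilon$. It also gives $ab\le2$.

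**Step 4: removing the weight $h(m)$.** We claim that
$$E(1-r)_+\le C(\delta+\varepsilon).\tag{17}$$
Put $c=K/b\le\varepsilon$, so that $aK\le2c$. Let $L=\{y\le b:h(y)\le c/2\}$, a possibly empty initial segment of $[0,b]$.

The event $m>b$ has probability at most $10\varepsilon^2$. By (16), the event $m\in[0,b]\setminus L$ contributes at most $(2aK/c)(\delta+C\varepsilon)$ to the left side of (17). It remains to treat $m\in L$.

Let $Q$ count the values in $L$, and define
$$W=\varphi_1(r)-cQ,\qquad g(w)=\min(1,(1-w)_+),\qquad\Gamma(w)=\int_w^\infty g.$$
The function $\Gamma$ is nonincreasing and satisfies $\Gamma(w+t)\le\Gamma(w)-g(w)t+t^2/2$. We bound the mean change of $\Gamma(W)$ in four cases.

- *Insertion.* By (11) and $c|L|\le K$, the increment of $W$ has mean at least $-K[1-1/\max(r,1)+\varepsilon]$. Its second moment is at most $K/n+c^2b\le2\varepsilon K$. The contribution to (3) is at most $aK(\delta+2\varepsilon)$.
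- *Removal with $m>b$.* Here $Q=0$ and $\Gamma$ increases by at most $r$. By (10), the contribution is at most $5\varepsilon^2aK$.
- *Removal with $m\in[0,b]\setminus L$.* Again $Q=0$, so $g(W)=(1-r)_+$. By (12) and (13), the mean change is at most $Ch(m)[(1-r)_++\varepsilon]$. By (16), the contribution is at most $CaK(\delta+\varepsilon)$.
- *Removal with $m\in L$.* Now $Q$ falls by at least one, so the increment of $W$ is at least $c-X$. By (12) and (13), $E(c-X)\ge c/3$ and $E(c-X)^2\le C\varepsilon c$. Since $g(W)\ge(1-r)_+$, the mean change is at most $-\frac c3(1-r)_++C\varepsilon c$.

The four contributions sum to zero by (3). Dividing by $c$ gives $E[(1-r)_+;m\in L]\le C(\delta+\varepsilon)$, which proves (17). With (15) and $\sum_In_I\le N$, we conclude that
$$\sum_IE(n_I-\nu_I)_+\le C\sqrt\varepsilon\,N.\tag{18}$$

**Step 5: the coupling.** On $I$ we have $\rho_*\ge1/(NK)=n_I/(N|I|)$. A sample from $\rho_*$ can therefore be generated as follows. With probability $n_I/N$ it receives the label $I$ and is uniform in $I$. With the remaining probability it is drawn from the residual density.

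Among $N$ independent samples, the number $\nu_I'$ with label $I$ is binomial with mean $n_I$. Hence $E(n_I-\nu'_I)_+\le\sqrt{n_I}\le\varepsilon n_I$.

By Step 1, we can give identical values to $\min(\nu_I,\nu_I')$ marked vertices and samples in each $I$. The expected number of unmatched vertices is at most
$$N-\sum_In_I+\sum_IE(n_I-\nu_I)_++\sum_IE(n_I-\nu_I')_+\le C\sqrt\varepsilon\,N.$$
Pair the remaining values arbitrarily, and list all pairs in uniformly random order. Both laws are exchangeable, so this couples $(x_i)$ with $(y_i)$. Thus $d_N\le C\sqrt\varepsilon$. ∎

### 4.4 Proof of Theorem 2

Divide $(b_1,1]$ into $J\le1+2\Lambda/\varepsilon$ intervals on each of which $K_{b_1}$ varies by a factor of at most $e^{\varepsilon/2}$. In Proposition 5 we then have
$$\sum_In_I\le e^{\varepsilon/2}(1-\varepsilon)N\le(1-\varepsilon/2)N.$$
Therefore
$$\int_{b_1}^1\pi\le\frac{5(1+b_1\Lambda)}{\varepsilon^2N}\le5\varepsilon^2\Delta.\tag{19}$$
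Since $\pi$ is nonincreasing, (8) holds with $b=b_2$.

To obtain (9), consider the interval $S=\{x>b_3:f(x,b_2)\le\varepsilon\}$. If $x>b_3$ lies outside $S$, then $K_{b_3}(x)\ge\varepsilon\Delta$. Hence
$$\int_S\frac{dx}{K_{b_2}(x)}\ge M(b_3)-\frac1{\varepsilon\Delta}\ge(1-4\varepsilon)N.$$
For $x\in S$, monotonicity gives $(x-b_2)/K_{b_2}(x)\le M(b_2)\le N$. Since $x-b_2\ge\Delta\ge1/N$, we have $N^{-2}\le K_{b_2}\le1$ on $S$.

We can thus divide $S$ into at most $3\varepsilon^{-1}\ln N$ intervals on which $K_{b_2}$ varies by a factor of at most $e^\varepsilon$. Their numbers $n_I$, defined as in Proposition 6, sum to at least $(1-5\varepsilon)N$. Discarding those with $n_I<\varepsilon^{-2}$ costs at most $3\varepsilon^{-3}\ln N\le3\varepsilon N$. So (9) holds, and Proposition 6 applies. ∎

### 4.5 Proof of Theorem 1

Put $\beta=2^\alpha+\alpha+1$. For $x\ge b$, regularity gives
$$\frac{bf(x,b)}{1+\alpha}\le K_b(x)\le bf(x,b),\qquad K_b(b)\le K_b(x)\le(x/b)^\alpha K_b(b).\tag{20}$$
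The second pair of inequalities implies $2^{-\alpha}b(1-b)\le M(b)K_b(b)\le1-b$. For the lower bound, integrate only over $[b,2b-b^2]$. Inserting these estimates in
$$-M'(b)=\frac1{K_b(b)}+\int_b^1\frac{f(x,b)}{K_b(x)^2}\,dx$$
gives
$$1\le-b(1-b)\frac{M'(b)}{M(b)}\le\beta.\tag{21}$$

Take $\varepsilon=B(N\tau)^{-1/6}$, with $B\ge2$ sufficiently large in terms of $\alpha$. If $\varepsilon>\varepsilon_0$, then $N\tau$ is bounded, and the theorem follows from $\mathcal E\le4+N\tau$. Otherwise $N\ge\varepsilon^{-4}\ln N$, and we define $b_k$, $\Delta$ and $\Lambda$ as in Theorem 2.

By the lower bound in (21), $\ln(b/(1-b))$ increases by at most $1$ on $[\tau,b_3]$. So $b(1-b)\ge\tau(1-\tau)/e$ there. The upper bound in (21) then gives
$$\Delta\ge\frac{\varepsilon\tau(1-\tau)}{e\beta}.\tag{22}$$

Suppose first that $1-\tau\ge\varepsilon/(4\beta)$. Then $N\Delta\ge B^6\varepsilon^{-4}/(4e\beta^2)$, while $b_1\Lambda\le\alpha b_1\ln(1/b_1)\le\alpha$. Theorem 2 applies for large $B$.

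Suppose instead that $1-\tau<\varepsilon/(4\beta)$. For $b>\tau$, use the single interval $(b,1]$. By (20), $K_b$ varies on it by a factor of at most $\tau^{-\alpha}\le e^{\varepsilon/2}$. With the definitions of either proposition,
$$nh(b)\le(1+\alpha)(1-b)/b\le1.$$
At $b=b_1$ we have $N-n\ge\varepsilon N/2\ge1$. For large $B$, (6) and (22) therefore give
$$\int_{b_1}^1\pi\le\frac{10(1-\tau)}{\varepsilon N}\le5\varepsilon^2\Delta.$$
So (8) holds at $b=b_2$. The interval $(b_2,1]$ satisfies (9), because $n\ge(1-3\varepsilon)N\ge\varepsilon^{-2}$ and $h(b_2)\le1/n\le\varepsilon$. Proposition 6 applies.

In both cases $\mathcal E\le C\sqrt\varepsilon$, as required. ∎

### 4.6 Proof of Theorem 3

Let $f_0(x)=f(x,0+)$ and $H=\int_0^1dx/f_0(x)\in[1,\infty]$. Since $M$ is finite on $(0,1)$, we have $\tau\to0$. Moreover
$$\int_\tau^1\frac{dx}{f(x,\tau)}\le\tau M(\tau)\le H,$$
so $N\tau\to H$ by monotone convergence. If $H=\infty$, then $\theta=0$ and Theorem 1 gives both claims. From now on assume $H<\infty$.

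**The fitness values.** The density $\rho_*$ tends to $\rho_0=1/(Hf_0)$ pointwise on $(0,1]$, and hence in $L^1$. Given the state, vertices are updated independently, and each ends the step below $y$ with probability at least $yf_0(y)$. Thus
$$P(m>y)\le(1-yf_0(y))^N\to0\qquad(y>0).\tag{23}$$
Balancing insertions and removals at $x$ shows that the stationary one-vertex density is at most $a/(Nf_0)\le1/f_0$.

Let $y_1,\dots,y_N$ be independent chains, in which $y_i$ receives a new uniform value when $\xi_i<f_0(y_i)$. Their stationary density is $\rho_0\le1/f_0$. Start both systems from their stationary laws, and use the same $\xi_i$ and the same proposed new values. Let $u_t$ be the mean fraction of vertices with $x_i\ne y_i$ at time $t$.

An agreement can break only if $i$ is the minimum or $f_0(y_i)\le\xi_i<f(y_i,m)$. By (23), this affects a mean fraction $o(1)$ of the vertices, uniformly in $t$. A disagreement between two values above $y$ is repaired with probability at least $f_0(y)$. Hence
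$$u_{t+1}\le u_t-f_0(y)\Big(u_t-2\int_0^y\frac{dx}{f_0(x)}\Big)+o(1).$$
Let $t\to\infty$, then $N\to\infty$, then $y\to0$. Together with $\rho_*\to\rho_0$ in $L^1$, this proves $d_N\to0$.

**The minimum.** Let $A$ be the number of mutations in a step. By the coupling and (23), $A/N\to\int f_0\rho_0=1/H$ in probability. Thus $A\tau\to1$ in probability and in mean.

Let $Q$ count the values below $\lambda\tau$. Given the state after a removal, the number inserted there is $\mathrm{Bin}(A,\lambda\tau)$. Its mean total variation distance from $\mathrm{Poi}(\lambda)$ tends to zero. When $Q\ge1$, the minimum is removed, and each other counted value is removed with probability between $\theta$ and $f(\lambda\tau,\lambda\tau)\to\theta$.

If $\theta>0$, then $EQ\le a\lambda\tau/\theta$ is bounded. The laws of $Q$ are therefore tight, and every limit is invariant for the chain
$$Q\longmapsto\mathrm{Bin}((Q-1)_+,\kappa)+\mathrm{Poi}(\lambda),\tag{24}$$
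in which the two terms are independent. We solve (24) by iterating its generating function, a standard method for queues with binomial abandonment [12]. With $G(v)=E(1-v)^Q$ and $P_0=G(1)=P(Q=0)$, invariance reads
$$G(v)=e^{-\lambda v}\,\frac{G(\kappa v)-\kappa vP_0}{1-\kappa v}.$$
Iterating from $v=1$ and using $G(0+)=1$, we get
$$P_0\sum_{j\ge0}\kappa^j\Pi_j=\Pi_\infty,\qquad\Pi_j=\prod_{i=1}^j\frac{e^{-\lambda\kappa^{i-1}}}{1-\kappa^i}.$$
This is (2).

If $\theta=0$, fix any $\theta'\in(0,1)$ and put $\kappa=1-\theta'$. The chain (24) is monotone and ergodic. Over any fixed number of steps, $Q$ dominates this chain started from zero, outside an event of probability $o(1)$. Hence $\limsup_NP(m>\lambda\tau)\le F_{\theta'}(\lambda)$.

The weights in (2) telescope. Thus $1/F_{\theta'}(\lambda)=Ee^{\lambda T}$, where $T$ takes the values $\kappa^j/\theta'$ and
$$P(T\ge\kappa^j/\theta')=\prod_{i>j}(1-\kappa^i).$$
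If $\theta'\to0$ and $\kappa^j/\theta'\to t>0$, this product tends to $e^{-t}$. So $T$ converges to a standard exponential variable, and Fatou's lemma gives $\limsup_{\theta'\to0}F_{\theta'}(\lambda)\le(1-\lambda)_+$. The matching lower bound follows from $P(m\le\lambda\tau)\le a\lambda\tau\to\lambda$. ∎

## 5 Particular cases

### 5.1 The random graph

For fixed $f=p>0$, equation (1) gives $N\tau\to1/p$. By Theorem 3, the proposed fitness density is asymptotically correct. The proposed law of the minimum is not, since
$$P(m>\tau)\to F_p(1)>0.$$
As $1/p$ can be arbitrarily large, no constant lower bound on $N\tau$ is enough to ensure $\mathcal E\to0$. In this sense the condition $N\tau\to\infty$ supplied by Theorem 1 is sharp.

### 5.2 The self-organized configuration model

The function $f=zxy/(1+zxy)$ is $1$-regular. Since $f\le zxy$,
$$M(b)\ge\frac{2\ln(1/b)}{zb^2}.$$
If $z=o(N\ln N)$, then $M(s/N)>N$ for every fixed $s>0$ and all large $N$. Thus $N\tau\to\infty$ and $\mathcal E\to0$. This covers the subcritical and sparse regimes of [1–3], and their dense regime up to that scale.

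For fixed $z$ we have $K_\tau(x)=\frac12zx\tau^2(1+O(\tau))$. Consequently
$$\tau\sim\sqrt{\frac{\ln N}{zN}},\qquad\rho_*(x)\sim\frac2{x\ln N}\quad(x>\tau),\qquad\mathcal E=O(N^{-1/24}).$$

The polynomial rate also controls the degrees, although these are determined by a vanishing fraction of the vertices. By the coupling and the Dvoretzky–Kiefer–Wolfowitz inequality, the empirical distribution function of the $x_i$ has mean uniform distance $O(N^{-1/24})$ from that of $\rho_*$. The function $f(x,\cdot)$ is monotone and bounded by $zx$. So $\sum_jf(x,x_j)$ differs from $N\int f(x,y)\rho_*(y)\,dy$ by $O(xN^{23/24})$ in probability, uniformly in $x$. It follows that
$$\sum_jf(x,x_j)\sim\frac{2N}{\ln N}\,\ln(1+zx)$$
in probability, uniformly for $0<x\le1$. This proves the leading order of the expected degree formula in [1–3].

### 5.3 Two cases where the solution fails

**A fixed nondecreasing function.** Let $f=1$ when both arguments exceed $1/2$, and $f=0$ otherwise. Then $M(b)=(1-b)/(b-1/2)$ for $b>1/2$, so $\tau=1/2+1/(2N)$. Equation (1) puts mass at most $1/N$ below $1/2$.

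Let $Q$ count the values below $1/2$. While $Q>0$, only the minimum mutates, and $Q$ falls by one with probability $1/2$. When $Q=0$, every vertex mutates, and $Q$ jumps to a variable $U\sim\mathrm{Bin}(N,1/2)$. A cycle spends one step at $0$ and, on average, two steps at each of $1,\dots,U$. Hence
$$\frac{EQ}N=\frac{E[U(U+1)]}{N(1+2EU)}=\frac{N+3}{4(N+1)}\longrightarrow\frac14.$$
On average, a quarter of the vertices lie in a region that (1) predicts to be almost empty. Here $N\tau\to\infty$, but $f$ is not regular and $N\Delta<1$. So neither regularity in Theorem 1 nor the condition on $\Delta$ in Theorem 2 can be dropped.

**A nonincreasing function.** Let $f=1$ when $\min(x,y)<1/(2N)$, and $f=0$ otherwise. Then $M(b)=2N(1-b)$ for $b\ge1/(2N)$, and again $\tau=1/2+1/(2N)$. Now $\Delta=\varepsilon/2$ and $\Lambda=0$. The numerical hypotheses of Theorem 2 therefore hold for every fixed $\varepsilon\le\varepsilon_0$ and all large $N$.

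Only the minimum mutates until a value below $1/(2N)$ appears, and then every vertex is renewed. A cycle reaches age $t\ge1$ with probability $(1-1/(2N))^{N+t-1}$. The stationary age divided by $N$ thus converges to an exponential variable of mean $2$.

A cycle begins with about $N/2$ values below $1/2$, and this number falls at mean rate $1/2$ per step until it vanishes. By the law of large numbers, the fraction below $1/2$ at age $sN$ tends to $(1-s)_+/2$. Its stationary mean tends to
$$\int_0^1\frac{1-s}2\cdot\frac{e^{-s/2}}2\,ds=e^{-1/2}-\frac12>0.$$
Equation (1) fails again, so the assumption that $f$ is nondecreasing cannot be dropped from Theorem 2.

## 6 Conclusions

The stationary formula of [1–3] does not hold for every connection probability. For regular nondecreasing $f$, it holds whenever the predicted degree of the least fit vertex is $o(N)$, with an error bound uniform in $f$. In that range the adaptive network can be coupled to a static fitness network so that the two agree outside a vanishing fraction of the vertices. For fixed regular $f$, this coupling always exists, and the limit law of the minimum depends only on the limit of $f$ at the origin.

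We do not expect the exponent $1/12$ to be optimal. We have not treated general $N$-dependent $f$ with $N\tau$ bounded, or the degree-dependent mutation rule of [2].
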